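\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=16cm,textheight=22cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{remark}[lem]{Remark}

\title{Adjacent vertices of small degree in minimal matching covered graphs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A matching covered graph is {\em minimal} if it ceases to be matching covered whenever an edge is deleted. A {\em $k$-line} is an edge joining two vertices of degree $k$. He, Lu and Zhang [arXiv:2604.00361] proved that among the 2-lines and 3-lines of a minimal matching covered graph of order at least four there are two nonadjacent edges. We give a short proof that uses only Tutte's theorem and elementary properties of matching covered graphs. It consists of one induction, which shows more: if a matching covered graph of order at least four has at most three removable edges, all incident with one vertex, then some 2-line or 3-line avoids that vertex.
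\end{abstract}

\section{Introduction}

All graphs are finite and loopless, and multiple edges are permitted. We write $d(u)$ for the degree of a vertex $u$, and $\delta(G)$ and $\Delta(G)$ for the least and the greatest degree in a graph $G$.

An edge is {\em allowed} if some perfect matching contains it. A graph is {\em matching covered} if it is connected, has at least two vertices, and has only allowed edges. An edge $e$ of such a graph $G$ is {\em removable} if $G-e$ is again matching covered, and $G$ is {\em minimal} if none of its edges is removable. A {\em $k$-line} is an edge joining two vertices of degree $k$. For brevity, a {\em line} means a 2-line or a 3-line.

Lov\'asz and Plummer \cite{LP77} used ear decompositions to find 2-lines in minimal matching covered bipartite graphs. A nonbipartite graph need not have one, as $K_4$ shows. He, Lu and Xue \cite{HLX} proved that $\delta(G)\le 3$ for every minimal matching covered graph $G$, and He, Lu and Zhang strengthened this as follows.

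\begin{thm}[\cite{HLZ}, Theorems 1.2 and 1.4]\label{thm:main}
Let $G$ be a minimal matching covered graph of order at least four. Then $G$ has two nonadjacent lines. In particular, if $\delta(G)\ge3$, then $G$ has two nonadjacent 3-lines, and hence at least four vertices of degree 3.
\end{thm}

The proof in \cite{HLZ} draws on four results about bricks: their characterization by Edmonds, Lov\'asz and Pulleyblank \cite{ELP82}, the bound of Carvalho, Lucchesi and Murty on removable classes \cite{CLM99}, a theorem of Lov\'asz and Vempala on near-bipartite bricks (see \cite[Theorem 9.17]{LM24}), and a lemma on wheel-like bricks \cite{HLX}. It also involves an uncrossing argument in bipartite graphs, a nested sequence of barriers and four separate inductions. We need none of these. We deduce Theorem \ref{thm:main} in a few lines from the following statement, which is proved by a single induction.

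\begin{thm}\label{thm:root}
Let $x$ be a vertex of a matching covered graph $G$ of order at least four. If $G$ has at most three removable edges, and all of them are incident with $x$, then $G$ has a line that is not incident with $x$.
\end{thm}

\begin{remark}
The number three cannot be increased. Take $C_4$ or $K_4$ and double two of the edges at a vertex $x$. The resulting graph has exactly four removable edges, all incident with $x$, and it has no line.
\end{remark}

Theorem \ref{thm:root} extends Lemma 4.10 of \cite{HLZ} (bicritical graphs with one or two removable edges) and Corollary 5.1 of \cite{HLZ} (graphs with $\delta\ge3$ and at most one removable edge). Our three reductions, at a vertex of degree 2, at a barrier and at a 2-vertex cut, are also adapted from \cite{HLZ}. The saving has two sources. First, all three reductions preserve the hypothesis of Theorem \ref{thm:root}. Second, one lemma on the last ear of a bipartite graph settles both barriers and bricks. In a brick, the required 3-line is a 2-line of a bipartite subgraph whose ends each gain one edge from a perfect matching.

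Section 2 recalls the standard facts that we use. Section 3 contains the lemma on bipartite graphs, and Section 4 applies it to bricks. Theorems \ref{thm:root} and \ref{thm:main} are proved in Section 5.

\section{Preliminaries}

Whether a graph is matching covered depends only on its underlying simple graph. In particular, every multiple edge of a matching covered graph is removable.

Let $X$ be a nonempty proper subset of $V(G)$ and let $\overline X:=V(G)\setminus X$. The {\em cut} $\partial(X)$ consists of the edges between $X$ and $\overline X$, and we write $\partial(u)$ for $\partial(\{u\})$. The cut is {\em tight} if every perfect matching has exactly one edge in it. Shrinking $X$ to one vertex and discarding loops gives the graph $G/X$, whose edges keep their names. We call $G/X$ and $G/\overline X$ the {\em $\partial(X)$-contractions} of $G$. We identify a component with its vertex set when convenient.

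Let $o(G)$ count the components of $G$ of odd order. In a graph with a perfect matching, a {\em barrier} is a vertex set $B$ with $o(G-B)=|B|$. A graph $G$ of order at least four is {\em bicritical} if $G-\{u,v\}$ has a perfect matching whenever $u\ne v$.

\begin{thm}[\cite{Tutte47}]\label{thm:tutte}
A graph $G$ has no perfect matching if and only if $o(G-S)>|S|$ for some $S\subseteq V(G)$.
\end{thm}

In a graph of even order, $o(G-S)$ and $|S|$ have the same parity. This gives the following.

\begin{cor}\label{cor:tutte}
Let $u$ and $v$ be distinct vertices of a graph $G$ of even order. If $G-\{u,v\}$ has no perfect matching, then $o(G-B)\ge|B|$ for some set $B$ containing $u$ and $v$.
\end{cor}

\begin{lem}[see \cite{Lovasz87,LP86}]\label{lem:barrier}
Let $G$ be a matching covered graph of order at least four.\\
{\rm (i)} If $B$ is a nonempty barrier, then $B$ is independent, and every component $K$ of $G-B$ is odd and has $\partial(K)$ tight.\\
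{\rm (ii)} $G$ is 2-connected.\\
{\rm (iii)} If $G$ is not bicritical, then it has a barrier with at least two vertices.
\end{lem}

\begin{proof}
Every perfect matching joins the vertices of $B$ one-to-one to the odd components of $G-B$. As $G$ is connected and every edge is allowed, (i) follows. Each single vertex is a barrier, so (i) gives (ii). Corollary \ref{cor:tutte} and Theorem \ref{thm:tutte} give (iii).
\end{proof}

\begin{lem}[see \cite{CLM99,Lovasz87}]\label{lem:tight}
Let $C$ be a tight cut of a matching covered graph $G$. Then both $C$-contractions are matching covered. If an edge $e$ is removable in each $C$-contraction that contains it, then $e$ is removable in $G$.
\end{lem}

\begin{proof}
Perfect matchings of $G$ restrict to perfect matchings of both contractions, which gives the first assertion. For the second, both contractions of $G-e$ are matching covered. They have no cut vertex, so $G-e$ is connected. A perfect matching of either one extends to $G-e$ by a perfect matching of the other that uses the same edge of $C$.
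\end{proof}

\section{Removable edges in bipartite graphs}

We use a classical consequence of Hall's theorem, due to Hetyei.

\begin{lem}[see \cite{LP86}, Theorem 4.1.1]\label{lem:hetyei}
If $a$ and $b$ lie in different colour classes of a matching covered bipartite graph $H$, then $H-\{a,b\}$ has a perfect matching.
\end{lem}

An {\em ear} of $H$ is a path of odd length that joins two such vertices $a$ and $b$ and has no edge or internal vertex in $H$. Adding an ear keeps $H$ bipartite and matching covered. Indeed, the edges in even positions on the ear extend every perfect matching of $H$, and those in odd positions extend a perfect matching of $H-\{a,b\}$.

The next lemma combines the ear argument of \cite{LP77} with the fact that a spanning matching covered subgraph of $H$ contains every nonremovable edge of $H$. That fact was used in \cite{HLZ2} to count edges.

\begin{lem}\label{lem:ear}
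Let $H$ be a matching covered bipartite graph of order at least four, let $x\in V(H)$, and let $F\subseteq\partial(x)$ with $|F|\le3$. Then $H-x$ has an edge $uv$ such that, at each of $u$ and $v$, all but at most two edges are removable in $H$ and lie outside $F$.
\end{lem}

\begin{proof}
Fix a perfect matching $N$ of $H$, containing an edge of $F$ if $F\neq\emptyset$. Let $H_0$ consist of the edge of $N$ at $x$ and its ends. We build matching covered subgraphs $H_0\subset H_1\subset\cdots$, each of which contains the edge of $N$ at each of its vertices.

Given $H_i$, choose $g\in F\setminus E(H_i)$ if possible. Otherwise choose an edge $g$ with exactly one end in $H_i$, and stop if there is none. Since $g$ is allowed and $g\notin N$, it lies on an $N$-alternating cycle. Start at an end of $g$ in $H_i$, traverse $g$, and follow the cycle up to the next vertex of $H_i$. No edge of $N$ leaves $V(H_i)$, so this walk has odd length. As $H$ is bipartite, the walk is an ear $P_{i+1}$ of $H_i$. Put $H_{i+1}:=H_i\cup P_{i+1}$.

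The last graph $H_r$ spans $H$ and contains $F$. Every edge $e\notin E(H_r)$ is removable in $H$, because $H-e$ arises from $H_r$ by adding ears of length one. So it suffices to find a 2-line of $H_r$ that avoids $x$.

If $P_r$ has length at least three, take its second edge. Otherwise $P_r$ is a single edge with both ends in $H_{r-1}$, so it belongs to $F$. The edges of $F$ are used up within the first two steps, and $H_{r-1}$ spans $H$. Hence $r=2$, the graph $H_1$ is a Hamilton cycle $xv_1v_2\ldots v_{2k-1}x$ with $k\ge2$, and $P_2$ joins $x$ to some $v_j$ with $j$ odd. Take $v_2v_3$ if $j=1$, and $v_1v_2$ otherwise.
\end{proof}

\section{Removable edges in bricks}

By a {\em brick} we mean a 3-connected bicritical graph. For an edge $e$, let $\mathcal M(e)$ be the set of perfect matchings containing $e$. The following lemma is due to Lov\'asz. We include a proof to show that it needs only Tutte's theorem.

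\begin{lem}[\cite{Lovasz87}]\label{lem:pair}
If $e$ and $f$ are distinct edges of a brick $G$ with $\mathcal M(e)=\mathcal M(f)$, then $G-e-f$ is bipartite.
\end{lem}

\begin{proof}
Apply Corollary \ref{cor:tutte} to $G-f$ and to $G-e$. We obtain a set $B$ containing both ends of $e$ and a set $B'$ containing both ends of $f$ such that
\[
o(G-f-B)\ge|B|\quad\text{and}\quad o(G-e-B')\ge|B'|.
\]
Let $z,z'\in B$ be distinct and let $N$ be a perfect matching of $G-\{z,z'\}$. Each odd component of $G-f-B$ is left by an edge of $N$, which either is $f$ or ends in $B\setminus\{z,z'\}$. The edge $f$ serves at most two components. Hence $f\in N$, and all $|B|-2$ vertices of $B\setminus\{z,z'\}$ are matched outside $B$. In particular, $e\notin N$.

Thus $N$ is a matching of $G-e$ that pairs two vertices of $B'$ with each other. So at least two odd components of $G-e-B'$ are left by no edge of $N$, and each of them contains a vertex missed by $N$. Therefore {\em any two vertices of $B$ lie in different components of $G-e-B'$.} By symmetry, any two vertices of $B'$ lie in different components of $G-f-B$.

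It follows that $B$ and $B'$ are disjoint independent sets of $G-e-f$. Moreover, a component of $G-(B\cup B')$ would have at most one neighbour in $B$ and at most one in $B'$. This is impossible, since $G$ is 3-connected and $|B\cup B'|\ge4$. So $V(G)=B\cup B'$.
\end{proof}

The set $Q$ in the next proof is a minimal class of the dependence relation of Carvalho, Lucchesi and Murty, and we find it as they do in \cite{CLM99}. See \cite{ZLWY} for a detailed study of removable edges in a brick through a bipartite subgraph.

\begin{lem}\label{lem:brick}
Theorem \ref{thm:root} holds when $G$ is a brick.
\end{lem}

\begin{proof}
Let $F$ be the set of removable edges of $G$. Every vertex has at least three neighbours. If $\Delta(G)=3$, then every edge of $G-x$ is a 3-line. So let $g_1,\ldots,g_4$ be four edges at one vertex. For each $i$, choose an edge $e_i$ with $\mathcal M(e_i)\subseteq\mathcal M(g_i)$ and with $\mathcal M(e_i)$ minimal under inclusion. The sets $\mathcal M(e_i)$ are nonempty and pairwise disjoint, so the four edges $e_i$ are distinct. One of them, say $e$, is not in $F$.

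Let $Q:=\{f\in E(G):\mathcal M(f)=\mathcal M(e)\}$ and fix $M\in\mathcal M(e)$. Then $Q\subseteq M$. By the minimality of $\mathcal M(e)$, each edge outside $Q$ lies in a perfect matching that avoids $e$, and hence avoids $Q$. So every edge of $G-Q$ is allowed in $G-Q$. Since $G-e$ is connected and $e$ is not removable, $Q\ne\{e\}$. By Lemma \ref{lem:pair}, $G-Q$ is bipartite.

Let $H$ be the component of $G-Q$ containing $x$. It is matching covered, and it has at least four vertices because $x$ has at least two neighbours in it. If an edge $g\notin M$ is removable in $H$, then $g$ is removable in $G$. Indeed, $G-g$ is connected, and each of its edges lies in $M$ or in a perfect matching of $G-Q-g$. Thus every removable edge of $H$ outside $F$ lies in $M$.

Let $uv$ be given by Lemma \ref{lem:ear} for $H$, $x$ and $F\cap E(H)$. As $Q\subseteq M$, at each of $u$ and $v$ all but at most two edges of $G$ lie in $M$. So $uv$ is a 3-line of $G$ that avoids $x$.
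\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{thm:root}]
Let $(G,x)$ be a counterexample with as few vertices as possible. Choose a set $F\subseteq\partial(x)$ that contains all removable edges of $G$ and has $|F|=\min\{3,d(x)\}$. The graph $G$ is not bipartite, since otherwise Lemma \ref{lem:ear} gives a 2-line avoiding $x$. We show that $G$ is a brick.

\begin{claim}\label{cl:degree}
Every vertex other than $x$ has degree at least 3.
\end{claim}

\begin{proof}
Suppose that $u\ne x$ has degree 2. Its neighbours $u_1$ and $u_2$ are distinct, as $G$ is 2-connected. They are nonadjacent, as an edge $u_1u_2$ would not be allowed. So $X:=\{u,u_1,u_2\}$ has $\partial(X)$ tight. Also $|V(G)|\ge6$, for otherwise $G$ is bipartite with $\{u_1,u_2\}$ as a colour class. If $u_i\ne x$, then $d(u_i)\ge3$, because $uu_i$ is not a line.

Let $g\in\partial(X)\setminus F$ have end $u_i$. Then $d(u_i)\ge3$ even if $u_i=x$, by the choice of $F$. So $g$ is a multiple edge of $G/\overline X$ and is removable there. By Lemma \ref{lem:tight}, all removable edges of $G/X$ therefore lie in $F$.

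By the choice of $G$, the graph $G/X$ has a line avoiding the image of $x$. The contracted vertex either is this image or has degree $d(u_1)+d(u_2)-2\ge4$. So the line avoids the contracted vertex as well. It is then a line of $G$ avoiding $x$, a contradiction.
\end{proof}

\begin{claim}\label{cl:bicritical}
$G$ is bicritical.
\end{claim}

\begin{proof}
Otherwise $G$ has a barrier $B$ with $|B|\ge2$. Shrink each component of $G-B$ to a vertex. By Lemmas \ref{lem:barrier} and \ref{lem:tight}, this gives a matching covered bipartite graph $H$ with $B$ as a colour class. Apply Lemma \ref{lem:ear} to $H$, the image of $x$, and $F\cap E(H)$. One end of the resulting edge corresponds to a component $K$ of $G-B$. Then $x\notin K$, and all but at most two edges of $\partial(K)$ are removable in $H$ and lie outside $F$.

These edges meet no other component of $G-B$. Restoring the other components one at a time, we see from Lemma \ref{lem:tight} that they are removable in $G/K$. They are not removable in $G$, so by the same lemma they are not removable in $G':=G/\overline K$. The edges inside $K$ lie outside $F$, so they are not removable in $G'$ either. Hence $G'$ has at most two removable edges, all incident with its contracted vertex.

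If $|K|=1$, then by Claim \ref{cl:degree} the graph $G'$ consists of at least three parallel edges, all of them removable. So $|K|\ge3$ and $4\le|V(G')|<|V(G)|$. By the choice of $G$, the graph $G'$ has a line inside $K$. It is a line of $G$ avoiding $x$, a contradiction.
\end{proof}

\begin{claim}\label{cl:connected}
$G$ is 3-connected.
\end{claim}

\begin{proof}
Suppose that $G-\{u,v\}$ is disconnected, where $v\ne x$. By Claim \ref{cl:bicritical}, each of its components $K$ is even. Moreover, $v$ has at least two neighbours in $K$: if $z\in K$ and $v$ had no neighbour in $K-z$, then $G-\{u,z\}$ would have no perfect matching. The same holds for $u$.

If $x\ne u$, choose a component $K$ not containing $x$; then no edge of $F$ meets $K$. If $x=u$, choose a component $K$ met by at most one edge of $F$, which is possible as $|F|\le3$. Let $X:=K\cup\{v\}$. Since $|X|$ is odd and every edge of $\partial(X)$ is incident with $u$ or $v$, the cut $\partial(X)$ is tight. Let $y$ be the contracted vertex of $G/\overline X$. At least two edges join $v$ to $y$. Delete all but two of them to obtain a matching covered graph $G'$, in which $v$ has degree at least 4.

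Let $g$ be a removable edge of $G'$ other than the two edges $vy$. Then $g$ meets $K$ and is removable in $G/\overline X$. If $g\in\partial(X)$, then it joins $K$ to $u$ and is a multiple edge of $G/X$. So in any case $g\in F$ by Lemma \ref{lem:tight}. By the choice of $K$, there is at most one such edge $g$, and it is incident with $y$ in $G'$.

Thus $G'$ has at most three removable edges, all incident with $y$. As $4\le|V(G')|<|V(G)|$, it has a line avoiding $y$. This line also avoids $v$, so it lies inside $K$. It is a line of $G$ avoiding $x$, a contradiction.
\end{proof}

By Claims \ref{cl:bicritical} and \ref{cl:connected}, $G$ is a brick. This contradicts Lemma \ref{lem:brick}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $ab$ be any edge of $G$, and form $G^+$ by adding two edges parallel to it. Since $G$ is minimal, the three edges joining $a$ and $b$ are the only removable edges of $G^+$. By Theorem \ref{thm:root}, $G^+$ has a line. Both $a$ and $b$ have degree at least 4 in $G^+$, so this line avoids them and is a line of $G$.

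Hence every edge of $G$ is vertex-disjoint from some line. Applying this first to an arbitrary edge and then to the line obtained gives two nonadjacent lines. If $\delta(G)\ge3$, both are 3-lines, and their ends are four vertices of degree 3.
\end{proof}

\end{document}
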